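\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Ox}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\hmu}{\hat\mu}

\begin{document}

\title{Classification of Siegel Fields in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finite or algebraically closed field of characteristic $p>0$, and $K$ an algebraic extension of $k(t)$. We show that Siegel's lemma holds over $K$ if and only if the normalized genus of $K$ is finite. In particular, the absolute Siegel lemma of Roy and Thunder fails over the separable closure of $k(t)$, in every dimension $n\geq2$ and with any constant. When $K$ has infinite geometric degree, we determine the limit of its Hermite constants and, for algebraically closed $k$, their exact values in the dimensions $p^e$. By lifting Frobenius direct images from twisted curves, we prove the same results in characteristic $0$ for all Galois extensions with a finite Sylow $p$-subgroup.
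\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a finite or an algebraically closed field, and $K$ an algebraic extension of $k(t)$. By a \emph{level} of $K$ we mean a subfield $F\subset K$ which is a finite extension of $k(t)$. We write $X_F$ for its smooth projective curve, $k_F$ for its field of constants, $g_F$ for its genus, and $m_F:=[F:k_F(t)]$. Degrees on $X_F$ are taken over $k_F$. We say that $K$ has \emph{infinite geometric degree} if the integers $m_F$ are unbounded. The \emph{normalized genus} of $K$ is
$$\gamma(K):=\sup_F\ \inf_{F'\supset F}\ \frac{g_{F'}}{m_{F'}}\ \in[0,\infty],$$
where $F$ and $F'$ run over the levels of $K$.

Let $E$ be a vector bundle on $X_F$, of slope $\mu(E)=\deg(E)/\rk(E)$. The number $\hmu(E):=\mu(E)/m_F$ does not change under pull back to a higher level. For $1\leq s<\rk(E)$, let $\lambda_s(E)$ be the supremum of $\hmu(S)$ over all rank $s$ subbundles $S$ of the pull backs of $E$ to levels of $K$. The (logarithmic) \emph{Rankin constants} and \emph{Hermite constants} of $K$ are
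$$c_{n,s}(K):=\sup_{F,\ \rk(E)=n}\big(\hmu(E)-\lambda_s(E)\big),\qquad c_n(K):=c_{n,1}(K).$$
One calls $K$ a \emph{Siegel field} if $c_n(K)<\infty$ for all $n\geq 2$.

The name is explained as follows. An $n$-dimensional subspace $W\subset K^N$ is the generic fibre of a subbundle $E$ of a trivial bundle, and its absolute logarithmic height is $h(W)=-n\hmu(E)$. Up to a twist by a line bundle, every vector bundle arises in this way. Hence $c_n(K)$ is the best constant in Siegel's lemma over $K$:
$$\inf_{0\neq x\in W}h(x)\leq\frac{h(W)}{n}+c_n(K)\qquad\text{for all $N$ and all $W\subset K^N$ of dimension $n$}.$$

Over a number field, Siegel's lemma holds with a constant depending on the discriminant (Bombieri--Vaaler \cite{BV83}). Over a function field, it holds with a constant depending on the genus (Thunder \cite{Th95}). Roy and Thunder \cite{RT96} discovered that this dependence disappears over the algebraic closure, in both cases. Gaudron and R\'emond \cite{GR17} introduced Siegel fields, for algebraic extensions of $\mathbb Q$, in order to find out which intermediate fields admit such a lemma. They show that towers of bounded root discriminant do, and that infinite extensions with the Northcott property do not; see also \cite{Ga21}. These two conditions leave a wide gap. As far as we know, no characterization of Siegel fields has been given over $\mathbb Q$ or over any function field.

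We solve this problem for function fields of positive characteristic, and for a large class of function fields of characteristic $0$. Given a prime $p$, call $K$ \emph{$p$-admissible} if one of the following holds.
\begin{itemize}
\item[$(a)$] The characteristic of $k$ is $p$. No condition is put on $K$.
\item[$(b)$] The characteristic of $k$ is $0$, and $K$ has a level $F_0$ such that the Galois closure of $K/F_0$ has degree prime to $p$.
\end{itemize}
If $K/k(t)$ is Galois, then $(b)$ means that its group has a finite Sylow $p$-subgroup.

\begin{Theorem}[Theorem \ref{Thm:Main}]
Let $K$ be a $p$-admissible algebraic extension of $k(t)$.
\begin{itemize}
\item[$(1)$] $K$ is a Siegel field $\Longleftrightarrow$ $c_n(K)<\infty$ for some $n\geq2$ $\Longleftrightarrow$ $\gamma(K)<\infty$.
\item[$(2)$] If $K$ has infinite geometric degree, then
$$\frac{n-1}{p^e}\,\gamma(K)\leq c_n(K)\leq\gamma(K)\quad(2\leq n\leq p^e),\qquad\lim_{n\to\infty}c_n(K)=\gamma(K).$$
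\item[$(3)$] If moreover $k$ is algebraically closed, then for $e\geq1$ and $1\leq s<p$
$$c_{p^e}(K)=\Big(1-\frac1{p^e}\Big)\gamma(K),\qquad c_{p,s}(K)=\Big(1-\frac sp\Big)\gamma(K).$$
\end{itemize}
\end{Theorem}

In characteristic $p$, perfect fields have normalized genus $0$, while the separable closure of $k(t)$ has infinite normalized genus. So inseparable extensions are both sufficient and necessary for the theorem of Roy and Thunder. In characteristic $0$, some hypothesis on $K$ is needed, because the algebraic closure is a Siegel field of infinite normalized genus. The theorem shows that a Galois extension can share this behaviour only if all of its Sylow subgroups are infinite. We do not treat the remaining extensions in characteristic $0$, and our method does not apply to number fields.

The obstruction to Siegel's lemma is the Frobenius direct image of the structure sheaf. Sun \cite[Corollary 2.4]{Sun10} bounds the slopes of the subbundles of such a direct image by means of the canonical filtration (cf. \cite{Ra82}, \cite{JRXY06}, \cite{Sun08}). The point is that this bound survives every separable base change, however ramified. It also extends to twisted nodal curves, and from there it lifts to every curve of genus at least $2$ in characteristic $0$.

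Section 2 contains the general inequalities for Hermite constants. Section 3 proves the slope bound on twisted curves, and Section 4 lifts it to characteristic $0$. Section 5 proves the classification and gives examples. Section 6 computes $\lambda_1(E)$ over the separable closure for every bundle $E$.

\section{Upper Bounds for Hermite Constants}

\begin{Lemma}[S. Mukai, F. Sakai \cite{MS85}]\label{Lem:MS}
Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field, $E$ a vector bundle of rank $n$ on $X$, and $1\leq s<n$. Then $E$ has a subbundle $S$ of rank $s$ with $\mu(E)-\mu(S)\leq(1-s/n)g$.
\end{Lemma}

\begin{Lemma}\label{Lem:Upper}
Let $K$ be an algebraic extension of $k(t)$. Then $0\leq c_n(K)\leq\gamma(K)$. If $k$ is algebraically closed, then $0\leq c_{n,s}(K)\leq(1-s/n)\gamma(K)$.
\end{Lemma}

\begin{proof}
The trivial bundle gives the lower bounds. Let $E$ be a bundle on $X_F$, and $E'$ its pull back to a level $F'\supset F$. As $k_{F'}$ is finite or algebraically closed, $X_{F'}$ has line bundles of all degrees. Choose one, $N$, with
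$$\mu(E')-g_{F'}\leq\deg(N)<\mu(E')-g_{F'}+1.$$
By Riemann--Roch, $E'\otimes N^{-1}$ has a non-zero section. Hence $\hmu(E)-\lambda_1(E)\leq g_{F'}/m_{F'}$. Taking the infimum over $F'$ proves the first assertion. The second follows in the same way from Lemma \ref{Lem:MS}.
\end{proof}

The next lemma is Mordell's inequality. We repeat the classical argument in a form which does not presuppose finiteness.

\begin{Lemma}\label{Lem:Mordell}
Let $K$ be an algebraic extension of $k(t)$, and $2\leq n\leq m$. Then
$$c_n(K)\geq\frac{n-1}{m-1}\,c_m(K).$$
\end{Lemma}

\begin{proof}
We may assume that $m=n+1$ and $c_n(K)<\infty$. For $E$ of rank $n+1$, put $\delta(E):=\hmu(E)-\lambda_1(E)$. This is a real number, since a filtration of $E$ by line bundles bounds $\lambda_1(E)$ from above.

Let $\varepsilon>0$. At some level, $E^\vee$ has a line subbundle $M$ with $\hmu(M)\geq-\hmu(E)-\delta(E^\vee)-\varepsilon$. Its annihilator $H\subset E$ has rank $n$, and
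$$\hmu(H)\geq\hmu(E)-\frac{\delta(E^\vee)+\varepsilon}{n}.$$
Since $\lambda_1(E)\geq\lambda_1(H)\geq\hmu(H)-c_n(K)$, we get $\delta(E)\leq c_n(K)+\delta(E^\vee)/n$. The same holds with $E$ and $E^\vee$ exchanged. Therefore $\max\{\delta(E),\delta(E^\vee)\}\leq\frac n{n-1}c_n(K)$.
\end{proof}

\section{Frobenius Direct Images on Twisted Curves}

In this section $\kappa$ is a perfect field of characteristic $p$, and $q=p^e$ with $e\geq1$. Let $X_0$ be a projective curve over $\kappa$ which is smooth or nodal. In the nodal case we assume that $\kappa$ is algebraically closed.

Let $\X_0\to X_0$ be a twisted curve in the sense of Abramovich--Olsson--Vistoli \cite[Section 2]{AOV11}, with stabilizer $\mu_q$ at each node and trivial stabilizers elsewhere. Thus $\X_0\to X_0$ is an isomorphism over the smooth locus. Each node has an \'etale neighbourhood $U_0$, itself \'etale over $\Spec\kappa[x,y]/(xy)$, over which $\X_0$ becomes $[\widetilde U_0/\mu_q]$. Here
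$$\widetilde U_0:=U_0\otimes_{\kappa[x,y]/(xy)}\kappa[u,v]/(uv),\qquad x=u^q,\quad y=v^q,$$
and $\zeta\in\mu_q$ acts by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$. We shrink $U_0$ so that it has a single singular point. For the results in characteristic $p$, only the smooth case $\X_0=X_0$ is needed.

Let $\varphi_0:X'\to X_0$ be the $\kappa$-linear $q$-th power Frobenius morphism with target $X_0$. On a component with function field $F$, it is given by the inclusion $F\subset F^{1/q}$.

\begin{Lemma}[cf. \cite{JRXY06}, \cite{Sun08} for smooth curves]\label{Lem:Filtration}
The morphism $\varphi_0$ lifts to a finite flat morphism $\varphi:X'\to\X_0$ of degree $q$. Put $\E_0:=\varphi_*\Ox_{X'}$. There are a line bundle $\Omega$ on $X'$ and a filtration
$$\varphi^*\E_0=I^0\supset I^1\supset\cdots\supset I^q=0\qquad\text{with}\qquad I^j/I^{j+1}\cong\Omega^{\otimes j}\quad(0\leq j<q).$$
\end{Lemma}

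\begin{proof}
The relative Frobenius commutes with \'etale base change, so $U_0\times_{X_0}X'=\widetilde U_0$. By \'etale descent, the maps $\widetilde U_0\to[\widetilde U_0/\mu_q]$ and the restriction of $\varphi_0$ to the smooth locus glue to a morphism $\varphi$. Near the nodes it is a $\mu_q$-torsor. Hence it is finite and flat of degree $q$ everywhere.

The sheaf $\varphi^*\E_0$ is the structure sheaf of $X'\times_{\X_0}X'$, viewed as an $\Ox_{X'}$-algebra. Let $I$ be the ideal of the diagonal. \'Etale locally this algebra is $\Ox_{X'}[\tau]/(\tau^q)$ with $I=(\tau)$. Indeed, at a smooth point with local coordinate $z$ we can take $\tau=1\otimes z-z\otimes1$. At a node we can take $\tau=\zeta-1$, because $\mu_q=\Spec\kappa[\zeta]/(\zeta-1)^q$. So $\Omega:=I/I^2$ is invertible, and the powers of $I$ give the filtration.
\end{proof}

\begin{Proposition}\label{Prop:Slope}
Let $Z$ be a connected smooth projective curve over $\kappa$, $h:Z\to\X_0$ a morphism, and $S\subset h^*\E_0$ a subbundle of rank $s$, where $s=1$ or $q=p$. Suppose that one of the following holds.
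\begin{itemize}
\item[$(i)$] $Z$ is mapped to a point of $X_0$.
\item[$(ii)$] $Z$ dominates a component of $X_0$ with function field $F$, and the generic fibre of $S$ is defined over a subfield $F'\subset\kappa(Z)$ which is separable over $F$.
\end{itemize}
Then
$$q(q-1)\deg(S)\leq s(s-1)\deg(h^*\E_0).$$
\end{Proposition}

\begin{proof}
The hypotheses and the conclusion are unaffected when $Z$ is replaced by a finite cover. The scheme $Z\times_{\X_0}X'$ is finite and flat over $Z$. Passing to the normalization of one of its reduced components, we may assume that $h=\varphi\circ h'$ for some $h':Z\to X'$.

In case $(i)$, the image of $h'$ is a point. So $h^*\E_0$ is trivial and $\deg(S)\leq0$, as required.

In case $(ii)$, Lemma \ref{Lem:Filtration} gives
$$\deg(h^*\E_0)=\frac{q(q-1)}2\deg(h'^*\Omega),\qquad\deg\big(h'^*(I^0/I^s)\big)=\frac{s(s-1)}2\deg(h'^*\Omega).$$
It is therefore enough to show that the map of rank $s$ bundles
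$$w:S\longrightarrow h'^*(I^0/I^s)$$
is generically bijective.

Write $F^{1/q}=F(z)$. Since $F'/F$ is separable, $L:=F'\otimes_FF^{1/q}=F'(z)$ is a field, and it embeds in $\kappa(Z)$. The generic fibre of $h^*\E_0$ is
$$\kappa(Z)\otimes_{F'}L=\kappa(Z)[\tau]/(\tau^q),\qquad\tau=1\otimes z-z\otimes1.$$
For $a=\sum b_iz^i\in L$ with $b_i\in F'$, the element $1\otimes a$ is the Taylor expansion $\sum b_i(z+\tau)^i$. By hypothesis, the generic fibre of $S$ has a basis $1\otimes a_1,\dots,1\otimes a_s$, where $a_1,\dots,a_s\in L$ are linearly independent over $F'$.

If $s=1$, then $w(1\otimes a_1)=a_1\neq0$. If $q=p$, then $w$ has the matrix
$$\Big(\frac1{j!}\frac{d^ja_i}{dz^j}\Big)_{1\leq i\leq s,\ 0\leq j<s}.$$
Up to a non-zero constant, its determinant is the Wronskian of the $a_i$. The field of constants of $d/dz$ on $L$ is $F'$, so this Wronskian is non-zero.
\end{proof}

\section{Construction of Vector Bundles without Small Points}

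\begin{Theorem}\label{Thm:Bundle}
Let $X$ be a geometrically connected smooth projective curve of genus $g$ over $k$, $p$ a prime, and $q=p^e$ with $e\geq1$. Consider the following two situations.
\begin{itemize}
\item[$(a)$] $k$ has characteristic $p$, and $\mathscr C$ is the class of separable covers of $X$.
\item[$(b)$] $k$ is algebraically closed of characteristic $0$, $g\geq2$, and $\mathscr C$ is the class of covers of $X$ whose Galois closure has degree prime to $p$.
\end{itemize}
Then there is a vector bundle $E$ on $X$, of rank $q$ and degree $(q-1)(g-1)$, with the following property. For every $f:Y\to X$ in $\mathscr C$ and every subbundle $S\subset f^*E$ of rank $s$, where $s=1$ or $q=p$,
$$\mu(S)\leq\frac{s-1}{q-1}\,\mu(f^*E).$$
\end{Theorem}

Here a cover is a finite morphism from a connected smooth projective curve, with arbitrary ramification.

\begin{proof}
In case $(a)$, take $X_0=X$ and $E=\E_0$. Then $\chi(E)=\chi(\Ox_{X'})=1-g$, so $\deg(E)=(q-1)(g-1)$. The inequality is Proposition \ref{Prop:Slope}. We now treat case $(b)$.

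\smallskip
I. \emph{A twisted model.} Extend the $p$-adic valuation of $\mathbb Q$ to a valuation of rank one on $k$, using the Gauss extension on a transcendence basis. Let $V$ be its valuation ring. Since $k$ is algebraically closed, $V$ is henselian, its residue field $\kappa$ is algebraically closed, and $X$ has a stable model $\mathscr X$ over $V$. Let $X_0$ be the special fibre.

At a node of $X_0$, the model is \'etale locally given by $xy=a$ with $0\neq a\in V$. Choose $b\in V$ with $b^q=a$. These choices define a twisted curve $\X\to\mathscr X$ over $V$ \cite[Section 2 and Appendix A]{AOV11}. It is isomorphic to $\mathscr X$ away from the nodes of $X_0$, and its chart at a node is
$$\big[\Spec\big(V[u,v]/(uv-b)\big)/\mu_q\big],\qquad x=u^q,\quad y=v^q.$$
Its generic fibre is $X$, and its special fibre $\X_0$ is as in Section 3.

The group scheme $\mu_q$ is linearly reductive, so $\X$ is a tame stack. Hence the direct image to $\mathscr X$ is exact on quasi-coherent sheaves, preserves flatness over $V$, and commutes with base change \cite[Section 3]{AOV08}.

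\smallskip
II. \emph{Lifting the bundle.} The stack of vector bundles on $\X/V$ is algebraic and locally of finite presentation. This follows from \cite[Theorem 2.1]{Li06}, after descending $\X$ to a finitely generated subring of $V$. It is smooth over $V$, because obstructions lie in the second cohomology of a coherent sheaf on a twisted curve, which vanishes by tameness. As $V$ is strictly henselian, the bundle $\E_0$ of Lemma \ref{Lem:Filtration} lifts to a vector bundle $\E$ on $\X$.

Let $E$ be the generic fibre of $\E$. The direct image of $\E$ on $\mathscr X$ is flat over $V$, with special fibre $\varphi_{0*}\Ox_{X'}$. So $\chi(E)=\chi(\Ox_{X'})=1-g$, and $\deg(E)=(q-1)(g-1)$.

\smallskip
III. \emph{Specialization of a subbundle.} Let $\mathfrak G\to\X$ be the Grassmann bundle of rank $s$ subbundles of $\E$, and $\mathscr S$ the universal subbundle. Put
$$\Lambda:=(\det\mathscr S)^{\otimes-q(q-1)}\otimes(\det\E)^{\otimes s(s-1)}.$$
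The stabilizers of $\mathfrak G$ are subgroups of $\mu_q$. Hence $\Lambda^{\otimes q}$ descends to a line bundle $\Lambda'$ on the coarse moduli space $G$ of $\mathfrak G$, which is proper over $V$.

A pair $(f,S)$ as in the statement defines a morphism from $Y$ to the generic fibre of $G$. The inequality to be proved says that $\Lambda'$ has non-negative degree on $Y$. Let $C\subset G$ be the reduced closure of the image of $Y$. It is proper and flat over the valuation ring $V$, hence of finite presentation. So $\Lambda'$ has the same degree on the two fibres of $C$. It suffices to prove that $\deg(\Lambda'|_D)\geq0$ for each reduced irreducible component $D$ of the special fibre of $C$.

\smallskip
IV. \emph{Separability.} Suppose that $D$ dominates a component of $X_0$, with generic point $\eta$. We claim that $\kappa(D)$ is separable over $\kappa(\eta)$.

Since $\mathscr X$ is smooth over $V$ at $\eta$, the local ring $\Ox_{\mathscr X,\eta}$ is a valuation ring of $k(X)$. Let $L$ be the Galois closure of $k(Y)/k(X)$. Choose a valuation ring of $L$ which dominates the local ring of $C$ at the generic point of $D$. It lies over $\Ox_{\mathscr X,\eta}$, and its residue field contains $\kappa(D)$. In a finite Galois extension of valued fields, the residue degree divides the degree \cite[Chapter VI, \S12]{ZS60}. Hence $[\kappa(D):\kappa(\eta)]$ is prime to $p$, which proves the claim.

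\smallskip
V. \emph{Conclusion.} Let $D$ be any component. As $\mathfrak G\to G$ is proper and surjective, there is a connected smooth projective curve $Z$ over $\kappa$ with a morphism $Z\to\mathfrak G$ whose image in $G$ is $D$. This morphism consists of a map $h:Z\to\X_0$ and a rank $s$ subbundle of $h^*\E_0$.

If $D$ lies over a point of $X_0$, we are in case $(i)$ of Proposition \ref{Prop:Slope}. Otherwise the generic point of $D$ lies in the open set where $\mathfrak G=G$. The subbundle is then generically defined over $\kappa(D)$, and by IV we are in case $(ii)$. In both cases $\Lambda$ has non-negative degree on $Z$. Thus $\deg(\Lambda'|_D)\geq0$.
\end{proof}

\section{Classification of Siegel Fields}

\begin{Lemma}\label{Lem:Perfect}
Let $k$ be of characteristic $p$, and $K$ an algebraic extension of $k(t)$. If $K$ is perfect, then $\gamma(K)=0$. If $K$ is not perfect, then it is separable over one of its levels.
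\end{Lemma}

\begin{proof}
Let $K$ be perfect and $F$ a level. Then $F':=F^{1/p^e}$ is a level with $g_{F'}=g_F$ and $m_{F'}=p^em_F$. Hence $\gamma(K)=0$.

If $K$ is not perfect, it does not contain the perfect closure of $k(t)$. Let $e\geq0$ be maximal with $u:=t^{1/p^e}\in K$. Then $u$ is not a $p$-th power in any level containing it, so it is a separating element of each such level. Hence $K/k(u)$ is separable.
\end{proof}

\begin{Theorem}\label{Thm:Main}
Let $K$ be a $p$-admissible algebraic extension of $k(t)$.
\begin{itemize}
\item[$(1)$] $K$ is a Siegel field $\Longleftrightarrow$ $c_n(K)<\infty$ for some $n\geq2$ $\Longleftrightarrow$ $\gamma(K)<\infty$.
\item[$(2)$] If $K$ has infinite geometric degree, then
$$\frac{n-1}{p^e}\,\gamma(K)\leq c_n(K)\leq\gamma(K)\quad(2\leq n\leq p^e),\qquad\lim_{n\to\infty}c_n(K)=\gamma(K).$$
\item[$(3)$] If moreover $k$ is algebraically closed, then for $e\geq1$ and $1\leq s<p$
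$$c_{p^e}(K)=\Big(1-\frac1{p^e}\Big)\gamma(K),\qquad c_{p,s}(K)=\Big(1-\frac sp\Big)\gamma(K).$$
\end{itemize}
\end{Theorem}

\begin{proof}
If the integers $m_F$ are bounded, then all high levels are constant field extensions of a fixed one. So $\gamma(K)<\infty$, and $K$ is a Siegel field by Lemma \ref{Lem:Upper}. If they are unbounded, then (1) follows from (2). It remains to prove (2) and (3).

All upper bounds are in Lemma \ref{Lem:Upper}, which also settles the case $\gamma(K)=0$. Assume that $\gamma(K)>0$ and that $K$ has infinite geometric degree. Then $g_F\geq2$ for all high levels $F$. Moreover, for all high levels $F$, every cover $X_{F'}\to X_F$ with $F\subset F'\subset K$ belongs to the class $\mathscr C$ of Theorem \ref{Thm:Bundle}. This holds by Lemma \ref{Lem:Perfect} in characteristic $p$, and by hypothesis in characteristic $0$.

Let $q=p^e$, and let $E$ be the bundle on $X_F$ given by Theorem \ref{Thm:Bundle}. For $s=1$ or $q=p$, we have
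$$\hmu(E)=\Big(1-\frac1q\Big)\frac{g_F-1}{m_F},\qquad\lambda_s(E)\leq\frac{s-1}{q-1}\,\hmu(E)=\frac{s-1}q\cdot\frac{g_F-1}{m_F}.$$
Since $m_F\to\infty$, the lower limit of $(g_F-1)/m_F$ over the levels is $\gamma(K)$. Hence $c_{q,s}(K)\geq(1-s/q)\gamma(K)$. This proves (3).

A line subbundle of a direct sum maps non-trivially to one of the summands. So $\lambda_1(E^{\oplus a})\leq0$ for all $a\geq1$, and $c_m(K)\geq(1-1/q)\gamma(K)$ whenever $q$ divides $m$. By Lemma \ref{Lem:Mordell},
$$c_n(K)\geq\frac{n-1}{m-1}\Big(1-\frac1q\Big)\gamma(K)\qquad\text{for $2\leq n\leq m$ and $q\mid m$}.$$
Taking $m=q$ gives the lower bound in (2). Taking for $m$ the least multiple of $q$ with $m\geq n$ gives $\liminf_nc_n(K)\geq(1-1/q)\gamma(K)$. Letting $q\to\infty$ completes the proof.
\end{proof}

\begin{Corollary}\label{Cor:Examples}
One has $c_n(K)=\infty$ for every $n\geq2$ in each of the following cases.
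\begin{itemize}
\item[$(1)$] $k$ has characteristic $p$, and $K$ is the separable closure or the maximal abelian extension of $k(t)$.
\item[$(2)$] $k$ is finite, and $K$ is an infinite abelian extension of $k(t)$ with field of constants $k$, for example a Carlitz cyclotomic tower.
\item[$(3)$] $k$ has characteristic $0$, and $K$ is the maximal pro-$\ell$ extension of $k(t)$ for a prime $\ell$.
\end{itemize}
On the other hand, $c_n(K)=0$ for every $n\geq2$ if $K$ is perfect of characteristic $p$.
\end{Corollary}

\begin{proof}
In the three cases $K/k(t)$ is separable, so $(g_F-1)/m_F$ is non-decreasing in $F$ by the Hurwitz formula. To prove $\gamma(K)=\infty$, it is enough to see that this ratio is unbounded. In (1), use the curves $y^p-y=t^N$ with $p\nmid N$. In (3), use the curves $y^\ell=t^N-1$, and note that $K$ is $p$-admissible for every $p\neq\ell$. In (2), the ratio tends to infinity by a theorem of Frey--Perret--Stichtenoth \cite{FPS92}. Now apply Theorem \ref{Thm:Main}. The last assertion follows from Lemmas \ref{Lem:Upper} and \ref{Lem:Perfect}.
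\end{proof}

\section{Minima over the Separable Closure}

Although no Siegel lemma holds over the separable closure, the minimum of each individual bundle can be computed. Let $k$ be of characteristic $p$, and let $\Fr$ denote the absolute Frobenius morphism. For a non-zero bundle $G$ on $X_F$, put
$$\bar\mu_{\min}(G):=\lim_{e\to\infty}\frac{\mu_{\min}(\Fr^{e*}G)}{p^e\,m_F}.$$
The sequence is non-increasing, and a filtration of $G$ by line bundles bounds it from below. The limit is invariant under separable pull back, because the Harder--Narasimhan filtration is.

\begin{Theorem}\label{Thm:Minima}
Let $k$ be of characteristic $p$, $K$ the separable closure of $k(t)$, $F$ a level, $E$ a vector bundle on $X_F$, and $a\in\mathbb R$. Then the line subbundles $M$ with $\hmu(M)>a$, taken over all levels, span the generic fibre of the largest subbundle $G\subset E$ with $\bar\mu_{\min}(G)>a$. $($We put $G=0$ if there is no such subbundle.$)$ In particular,
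$$\lambda_1(E)=\sup_{0\neq G\subset E}\bar\mu_{\min}(G).$$
\end{Theorem}

\begin{proof}
The span in question is invariant under $\mathrm{Gal}(K/F)$, so it comes from a subbundle of $E$. It suffices to show that a non-zero bundle $G$ is generically spanned by such line subbundles if and only if $\bar\mu_{\min}(G)>a$.

Suppose that $M_1,\dots,M_r$ span $G$ generically at some level, and that $\hmu(M_i)>a$ for all $i$. At this level, any quotient bundle of $\Fr^{e*}G$ contains a subsheaf of full rank which is a direct sum of some of the $M_i^{\otimes p^e}$. Hence $\bar\mu_{\min}(G)\geq\min_i\hmu(M_i)>a$.

Conversely, suppose that $\bar\mu_{\min}(G)>a$. After raising the level, we can choose a line bundle $N$ with $a<\hmu(N)<\bar\mu_{\min}(G)$. Put $H:=G\otimes N^{-1}$, so that $\mu_{\min}(\Fr^{e*}H)\to\infty$. Filtering $H^\vee$ by line bundles, we see that $\mu_{\min}(H^\vee\otimes\Fr^{e*}H)\to\infty$ as well. So for large $e$, the sections of this bundle surject onto its fibre at a given closed point. This provides a generically bijective map $A:H\to\Fr^{e*}H$.

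As in Lange--Stuhler \cite{LS77}, consider the equation $\Fr^{e*}(y)=A(y)$. In a local frame it reads
$$y_i^{p^e}=\sum_jA_{ij}\,y_j,$$
with regular coefficients $A_{ij}$. Since $A$ is generically invertible and $K$ is separably closed, the solutions span the generic fibre of $H$ over $K$, by Lang's theorem. A solution has no poles: if $y_i$ had a pole of maximal order among the coordinates, then the left hand side would have a pole of larger order than the right hand side. Thus each non-zero solution is a global section of $H$ at some level. It generates a line subbundle $M$ of the pull back of $G$ with $\hmu(M)\geq\hmu(N)>a$.
\end{proof}

\end{document}
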